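\documentclass[12pt,a4paper]{amsart}

\title{Quasi-hyperbolic planes and hierarchies of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Q}{\mathbb{Q}}
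\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{abstract}
We determine which groups hyperbolic relative to virtually nilpotent subgroups contain a quasi-isometrically embedded hyperbolic plane, answering a question of Mackay and Sisto. The only obstruction is a finite hierarchy of splittings over finite subgroups, distorted two-ended subgroups, and boundaries of Fuchsian pieces that contain a distorted element. When the peripheral subgroups are virtually abelian, a plane exists unless the group is virtually a free product of abelian groups.

We also characterise the existence of coarsely embedded planes and of transversal planes. No assumption is made on torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Gromov asked whether every one-ended hyperbolic group has a surface subgroup. That problem remains open, and we do not settle it here. Much more is known if one asks only for a copy of the hyperbolic plane.

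\begin{theorem}[Bonk--Kleiner \cite{BK}]\label{thm-bk}
The plane $\HH^2$ embeds quasi-isometrically in every hyperbolic group that is not virtually free.
\end{theorem}

Mackay and Sisto \cite{MS} extended this to groups hyperbolic relative to proper virtually nilpotent subgroups, provided that the group is one-ended and has no splitting over a parabolic subgroup. They showed by example that one-endedness alone is not enough. They left open the problem of characterising the groups in this class that contain a quasi-isometrically embedded $\HH^2$.

In this paper we solve that problem. The answer is simplest when the peripheral subgroups are virtually abelian, as they are for limit groups, CAT(0) groups with isolated flats, and geometrically finite groups of isometries of $\HH^n$.

\begin{theorem}\label{thm-abelian}
Let $G$ be finitely generated and hyperbolic relative to virtually abelian subgroups. Then $\HH^2$ embeds quasi-isometrically in $G$ if and only if $G$ is not virtually a free product of abelian groups.
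\end{theorem}

When $G$ splits, a plane may be forced to pass through a peripheral coset along a line. In a nilpotent group this line may be distorted, and then the plane cannot cross it. Cutting $G$ along such lines can reveal new splittings, so the general answer is recursive.

Call a group $Q$ \emph{Fuchsian} if it is not virtually cyclic and comes with a proper isometric action on $\HH^2$ which is cocompact on the convex hull $C_Q$ of its limit set. Reflections and a finite kernel are allowed. A two-ended subgroup of $Q$ is \emph{interior} if it preserves no boundary line of $C_Q$. A \emph{hanging splitting} of a group $H$ is an action on a tree, not a point, with a vertex $q$ such that:
\begin{itemize}
\item the stabiliser $Q$ of $q$ is Fuchsian,
\item each edge has exactly one endpoint in the orbit $Hq$, and
\item the edges at $q$ are in $Q$-equivariant bijection with the boundary lines of $C_Q$.
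\end{itemize}

\begin{definition}\label{def-hierarchy}
Let $\cF$ be a family of two-ended subgroups of $G$. The finitely generated subgroups $H\leq G$ that \emph{have an $\cF$-hierarchy} form the smallest class which contains $H$ whenever one of the following holds.
\begin{enumerate}
\item[(H1)] $H$ is virtually nilpotent.
\item[(H2)] $H$ is Fuchsian with $C_H=\HH^2$, and contains a member of $\cF$.
\item[(H3)] $H$ splits as a finite graph of groups whose edge groups are finite or in $\cF$, and whose vertex groups are in the class.
\item[(H4)] $H$ has a hanging splitting in which $Q$ has an interior subgroup belonging to $\cF$, and whose vertex groups are in the class.
\end{enumerate}
\end{definition}

Following \cite{MS}, a quasi-isometric embedding $f:\HH^2\ra G$ is \emph{transversal} if, for each $r$, its image meets the $r$-neighbourhoods of the peripheral cosets in sets of uniformly bounded diameter. Such planes survive in all sufficiently long Dehn fillings \cite[Section 2]{MS}. Here is our main result.

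\begin{theorem}\label{thm-main}
Let $(G,\cP)$ be a finitely generated relatively hyperbolic group with virtually nilpotent peripheral subgroups. In each row of the table, $G$ admits an embedding of $\HH^2$ of the given kind if and only if $G$ has no $\cF$-hierarchy.
\begin{center}
\begin{tabular}{l|l}
Kind of embedding & The family $\cF$\\ \hline
coarse & empty\\
quasi-isometric & two-ended subgroups distorted in $G$\\
transversal & two-ended parabolic subgroups
\end{tabular}
\end{center}
\end{theorem}

The second row answers the question of Mackay and Sisto. Note that distortion is measured in $G$ at every level of the hierarchy.

\begin{corollary}\label{cor-main}
Let $(G,\cP)$ be as in Theorem~\ref{thm-main}.
\begin{enumerate}
\item The plane $\HH^2$ embeds coarsely in $G$ if and only if $G$ is not virtually a free product of nilpotent groups.
\item If $G$ is not virtually nilpotent and its first $\ell^2$-Betti number vanishes, then $G$ contains a transversal plane.
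\end{enumerate}
\end{corollary}

In the following examples, $N=\langle x,y\rangle$ is the Heisenberg group and $z=[x,y]$.

\begin{example}
Amalgamate the free group $\langle a,b\rangle$ with $N$ by setting $[a,b]=g$. For $g=z$ this is the example from \cite{MS}. It has no quasi-isometrically embedded plane, although it has a coarsely embedded one. For $g=x$ there is a quasi-isometrically embedded plane, by Proposition~\ref{prop-double}, but no transversal one. So the three rows of Theorem~\ref{thm-main} differ.
\end{example}

\begin{example}
Glue three one-holed tori along their boundaries, and choose a primitive non-simple closed geodesic $w_i$ in the $i$th torus. If we attach a copy of $N$ by setting $w_1=z$, the other two tori still provide a quasi-isometrically embedded plane. If we also attach a copy of $N$ along $w_2$, there is no such plane. Indeed, we can remove the copies of $N$ by (H3) and the first torus by (H4), and what remains satisfies (H2).
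\end{example}

The proof has three parts. First, planes cannot cross the subgroups in a hierarchy. This is a coarse separation argument, of a kind often used to obstruct embeddings into graphs of groups; see for instance \cite{BGT}.

Second, if the hierarchy gets stuck then there is a plane. We double a vertex group of a peripheral splitting along its two-ended edge groups, and apply the theorem of Mackay and Sisto to the double. We then map the double back into $G$ using long parabolic elements. This last step is modelled on the combination theorems of Baker--Cooper \cite{BC} and Mart\'inez-Pedroza \cite{MP}, although our map is not a homomorphism.

Third, the process of splitting must stop. Here we adapt the method of stable pairs due to Louder and Touikan \cite{LT}, which builds on work of Delzant and Potyagailo \cite{DP}. Their theorem excludes dihedral actions, and our hierarchies may only use some of the available splittings, so we give a full proof of what we need. Strong accessibility has been used in a similar way by Wilton \cite{Wil} for surface subgroups, and by Carrasco and Mackay \cite{CM} for conformal dimension.

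\subsection{Outline}
Section~\ref{sec-prelim} collects the results that we quote. The three parts of the proof occupy Sections~\ref{sec-cross}, \ref{sec-build} and~\ref{sec-finite}. They are combined in Section~\ref{sec-proof}.

\subsection{Notation}
We fix a finite generating set of $G$, with word length $|\cdot|$ and metric $d$. Subsets of $G$ carry this metric, and $N(A,r)$ is the $r$-neighbourhood of $A$. The limit set of a subgroup $H$ is $\Lambda H$, and the stabiliser of $x$ in $H$ is $H_x$. Groups act on simplicial trees without inversions. A subgroup is \emph{elliptic} if it fixes a vertex. An action is \emph{minimal} if there is no proper invariant subtree.

\section{Relatively hyperbolic groups and their splittings}\label{sec-prelim}

\subsection{Basic facts}
Throughout, $(G,\cP)$ is as in Theorem~\ref{thm-main}, and we may assume that the peripheral subgroups are infinite. Their conjugates are the \emph{maximal parabolic subgroups} of $G$. We often describe a peripheral structure by the family of all conjugates of its members.

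We use the following standard facts; see \cite{Bow12,Osi06}. Maximal parabolic subgroups are undistorted and self-normalising, and distinct ones have finite intersection. A virtually nilpotent subgroup is finite, parabolic, or two-ended and undistorted. An infinite parabolic subgroup has one or two ends. There is a bound $M$ on the orders of finite subgroups of $G$. Two-ended subgroups may be deleted from any peripheral structure.

\emph{For the rest of the paper we fix one row of the table in Theorem~\ref{thm-main}.} A \emph{plane} is an embedding $\HH^2\ra G$ of that kind. Left translates and bounded perturbations of planes are planes. The family $\cF$ consists of parabolic subgroups, and is closed under conjugation and commensurability. A subgroup is \emph{negligible} if it is finite or belongs to $\cF$.

Let $\hat d$ be the word metric obtained by adding all elements of the peripheral subgroups to the generators, and call its geodesics \emph{relative geodesics}. A subgroup $H$ is \emph{relatively quasiconvex} if the vertices of relative geodesics between points of $H$ lie within bounded $d$-distance of $H$. The \emph{maximal parabolic subgroups of $H$} are its infinite intersections with those of $G$. They form finitely many conjugacy classes, and $H$ is hyperbolic relative to them \cite{Hru}. In particular, $H$ is finitely presented.

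\begin{lemma}\label{lem-qc}
Let a relatively quasiconvex subgroup $H$ act on a tree with finite quotient. Suppose that edge stabilisers are finite, two-ended or parabolic, and that one-ended parabolic subgroups are elliptic. Then vertex stabilisers are relatively quasiconvex in $G$.
\end{lemma}
\begin{proof}
Let $\cQ$ be the family of one-ended maximal parabolic subgroups of $H$. Edge stabilisers are relatively quasiconvex in $(H,\cQ)$, and hence so are vertex stabilisers \cite[Section 5]{HH}. Relative quasiconvexity persists when the two-ended peripheral subgroups are restored \cite{Yan}, and it is transitive \cite{Hru}.
\end{proof}

\subsection{Projections}
For a peripheral coset $Y$, let $\pi_Y(x)$ denote any point of $Y$ closest to $x$. By \cite[Sections 1 and 2]{Sis} there is $\theta$ with the following properties.
\begin{enumerate}
\item[(P1)] $d(\pi_Yx,\pi_Yy)\leq d(x,y)+\theta$, and $\diam\pi_Y(Y')\leq\theta$ for peripheral cosets $Y'\neq Y$.
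\item[(P2)] If $d(\pi_Yx,\pi_Yy)\geq\theta$, then every geodesic and every relative geodesic from $x$ to $y$ has a vertex within $\theta$ of $\pi_Yy$, and
\[ d(x,y)\geq d(x,\pi_Yx)+d(\pi_Yx,\pi_Yy)+d(\pi_Yy,y)-\theta. \]
\item[(P3)] If $s_1\cdots s_n$ labels a relative geodesic from $1$ to $w$, then $\sum|s_j|\leq\theta|w|$.
\end{enumerate}

\begin{lemma}\label{lem-length}
Let $V$ be relatively quasiconvex. Let $\cR$ be a conjugation-invariant family of its maximal parabolic subgroups, and suppose that those outside $\cR$ are undistorted in $G$. Let $\|\cdot\|$ be word length in $V$ with respect to a finite generating set together with representatives of $\cR$. Then $\|w\|\leq C|w|$ for some $C$ and all $w\in V$. If $\cR$ contains all the maximal parabolic subgroups, then also $\|w\|\leq C\hat d(1,w)$.
\end{lemma}
\begin{proof}
Let $s_1\cdots s_n$ label a relative geodesic from $1$ to $w$. There are elements $k_j$ of bounded length, with $k_0=k_n=1$, such that $v_j=k_{j-1}s_jk_j^{-1}\in V$. Then $w=v_1\cdots v_n$.

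If $s_j$ is an ordinary generator, then $\|v_j\|$ is bounded. If $s_j\in P\in\cP$, then $v_j$ lies in one of finitely many sets $V\cap kPk'^{-1}$, and such a set is a coset of $V\cap kPk^{-1}$. If this subgroup is finite or in $\cR$, then $\|v_j\|$ is bounded. Otherwise it is undistorted, and $\|v_j\|$ is at most a constant times $|s_j|$. Sum over $j$ and use (P3).
\end{proof}

\subsection{Boundaries}
We quote three theorems. In each of them the group is finitely generated and not virtually nilpotent.

\begin{theorem}[Bowditch \cite{Bow01,Bow12}; see also \cite{DH}]\label{thm-bowditch}
Let $(H,\cQ)$ be relatively hyperbolic, with one-ended virtually nilpotent peripheral subgroups. Then $\bdry(H,\cQ)$ is connected if and only if $H$ is one-ended. In that case it is locally connected, and all its cut points are parabolic.

Moreover, $H$ then acts with finite quotient on a bipartite tree. The stabilisers of vertices of the first colour are the maximal parabolic subgroups of $(H,\cQ)$. There is a vertex of the second colour, and the stabiliser $V$ of any such vertex is not virtually nilpotent. Its incident edge stabilisers form the family $\cE$ of infinite intersections of $V$ with maximal parabolic subgroups. The pair $(V,\cE)$ is relatively hyperbolic, and $\bdry(V,\cE)$ is connected without cut points.
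\end{theorem}

\begin{theorem}[Haulmark--Hruska \cite{HH}]\label{thm-hh}
Let $(V,\cE)$ be relatively hyperbolic, with boundary connected and without cut points. Let $D$ be a non-parabolic maximal two-ended subgroup such that $\Lambda D$ disconnects the boundary. Then $V$ acts minimally on a tree, possibly a point, with two-ended edge stabilisers and with $\cE$ elliptic, so that one of the following holds.
\begin{enumerate}
\item $D$ contains an edge stabiliser.
\item $D$ is an interior subgroup of a Fuchsian vertex stabiliser $Q$. Each incident edge stabiliser, and each infinite intersection of $Q$ with a member of $\cE$, preserves a boundary line of $C_Q$.
\end{enumerate}
\end{theorem}

The tree here is the JSJ tree, which is dual to the inseparable exact cut pairs \cite[Theorems 1.1 and 8.5]{HH}. The cut pair $\Lambda D$ is exact \cite[Lemma 4.1]{HH}. If it is inseparable it is a vertex of the tree, which gives (1). Otherwise it lies in a necklace, whose stabiliser is quadratically hanging with finite fibre, which gives (2). See also \cite[Section 2]{HW}.

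\begin{theorem}[{Mackay--Sisto \cite[Theorem 1.3]{MS}}]\label{thm-ms}
Let $(W,\cP_1)$ and $(W,\cP_1\cup\cP_2)$ be relatively hyperbolic, where the members of $\cP_1$ are one-ended and virtually nilpotent and those of $\cP_2$ are two-ended. Suppose that $\bdry(W,\cP_1)$ is connected, locally connected and without cut points. Suppose also that $U\setminus\Lambda D$ is connected for each connected open subset $U$ and each $D\in\cP_2$.

Then there is a quasi-isometric embedding $\HH^2\ra W$ which remains a quasi-isometric embedding when the cosets of $\cP_1\cup\cP_2$ are coned off.
\end{theorem}

In \cite{MS} the first hypothesis on the boundary is deduced from the absence of splittings. The proof in \cite[Section 8]{MS} makes no other use of that assumption. The statement about coning off is the consequence of transversality proved in \cite[Section 2.2]{MS}.

\section{Sets that planes cannot cross}\label{sec-cross}

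A subgroup \emph{carries} a plane if it contains the image of one. The goal of this section is the following.

\begin{proposition}\label{prop-obstruct}
A subgroup with an $\cF$-hierarchy carries no plane.
\end{proposition}

\subsection{Thin sets}
A subset of $G$ is \emph{thin} if it is contained in finitely many left cosets of negligible subgroups. An \emph{$s$-chain} is a finite sequence whose consecutive terms are at distance at most $s$.

\begin{lemma}\label{lem-chains}
Let $f$ be a plane and let $S$ be thin. For all $r$ and $s$, the $s$-chains in $f(\HH^2)\cap N(gS,r)$ have diameter bounded independently of $g\in G$.
\end{lemma}
\begin{proof}
The property passes to finite unions. Indeed, if $s$-chains in $X$ have diameter at most $D$, then the points of an $s$-chain in $X\cup Y$ that lie in $Y$ form a $(D+2s)$-chain. So we may assume that $S$ is a negligible subgroup. The claim is clear if $S$ is finite, or if $f$ is transversal.

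In the remaining case $f$ is a quasi-isometric embedding and $S$ is virtually generated by a distorted element $u$. Since $u$ is parabolic, $|u^n|\asymp|n|^{1/k}$ for some integer $k\geq2$ \cite{Osi01}. If the lemma fails, then for arbitrarily large $n$ there are $g\in G$ and $x_0,\dots,x_n\in\HH^2$ with $d(f(x_i),gu^i)$ uniformly bounded. Rescale $\HH^2$ by $n^{-1/k}$ and take an ultralimit. We obtain a bi-Lipschitz embedding of $([0,1],|\cdot|^{1/k})$ in an $\R$-tree. This is impossible, because an arc in an $\R$-tree has Hausdorff dimension one.
\end{proof}

A partition $H=A\sqcup B$ of a subgroup is a \emph{cut along $S$} if for every $s$ there is $r$ with $N(A,s)\cap N(B,s)\subset N(S,r)$.

\begin{lemma}\label{lem-cross}
Let $H$ carry a plane $f$, and let $H=A\sqcup B$ be a cut along a thin set $S$. There is $R$ such that, for each $h\in H$, the set $f(\HH^2)\setminus N(hS,R)$ lies in $hA$ or lies in $hB$.
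\end{lemma}
\begin{proof}
Let $F$ be the topological frontier of $f^{-1}(hA)$ in $\HH^2$. As $f$ is coarsely Lipschitz, $f(F)\subset N(hS,r)$ for some $r$ independent of $h$. By Lemma~\ref{lem-chains}, the components of $F$ have diameter at most some $D$ independent of $h$.

Suppose that $x,y\notin F$, with $f(x)\in hA$ and $f(y)\in hB$. Then $F$ separates $x$ from $y$. A closed subset of the plane that separates two points has a component that does so \cite[Chapter V]{New}. Since closed balls in $\HH^2$ have connected complements, $x$ or $y$ is within $D$ of $F$. The lemma follows.
\end{proof}

\subsection{Planes in graphs of groups}
Let $H\leq G$ act on a tree with finite quotient and base vertex $t_0$. Choose representatives $e_i$ for the orbits of edges, and put $X_e=hH_{e_i}$ when $e=he_i$. We say that $h\in H$ lies on the side of $e$ that contains $ht_0$.

The two sides of $e_i$ form a cut along $H_{e_i}$. Indeed, if $h$ and $h'$ lie on different sides and $d(h,h')\leq s$, then $h^{-1}e_i$ lies on one of the finitely many segments $[t_0,kt_0]$ with $k\in H$ and $|k|\leq s$. So $h$ lies in one of finitely many right cosets of $H_{e_i}$.

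\begin{lemma}\label{lem-sink}
Suppose that $H$ carries a plane $f$, and that there is $R$ such that $f(\HH^2)\setminus N(X_e,R)$ lies on one side of $e$ for every edge $e$. Then some vertex stabiliser carries a plane.
\end{lemma}
\begin{proof}
Orient each edge towards that side. There is no infinite directed ray: a point of $f(\HH^2)$ would lie behind all but finitely many of its edges, and so within $R$ of infinitely many $X_e$. Hence there is a vertex $t$ towards which all incident edges point. Each $y\in f(\HH^2)$ either satisfies $yt_0=t$, or lies within $R$ of $X_e$ for an edge $e$ at $t$. So $f(\HH^2)$ lies in a bounded neighbourhood of $H_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-obstruct}]
We argue by induction over Definition~\ref{def-hierarchy}. Suppose that $H$ carries a plane $f$. Case (H1) is impossible, because virtually nilpotent subgroups have polynomial growth in the metric $d$. In case (H3), Lemmas~\ref{lem-cross} and~\ref{lem-sink} show that a vertex group carries a plane.

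For (H2) and (H4) we need more cuts. In case (H2) put $Q=H$. In case (H4) take $t_0=q$, and take the edges $e_i$ at $q$. Fix $o\in C_Q$. For $h\in Q$ let $b(h)=\{ho\}$. For $h\in H\setminus Q$ let $b(h)$ be the boundary line corresponding to the first edge of $[q,hq]$.

Let $u$ be an element of infinite order in the given member of $\cF$, and let $\Xi\subset\partial\HH^2$ be the $Q$-orbit of its attracting fixed point. Let $\lambda$ be a geodesic with both endpoints in $\Xi$. It misses the boundary lines of $C_Q$. It is also at finite Hausdorff distance from $S_\lambda o$, for a thin set
\[ S_\lambda=\{k_1u^n,\ k_2u^n : n\geq0\}\subset Q. \]
Partition $H$ according to the side of $\lambda$ on which $b(h)$ lies, assigning $\lambda$ itself to one side.

This is a cut along $S_\lambda$. To see this, let $h,h'$ be nearby points on different sides. If $h\notin Q$, the edge $e$ corresponding to $b(h)$ separates $h$ from $h'$, so $h$ is near $X_e\subset Q$. Thus in all cases $h$ is near some $k\in Q$ with $ko$ near $b(h)$, and similarly for $h'$. There is therefore a path of bounded length from $b(h)$ to $b(h')$ through $ko$. It meets $\lambda$, so $k$ is near $S_\lambda$.

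\vspace{1mm}
{\noindent\textbf{Case (H2).}}
The set $\Xi$ is dense in $\partial\HH^2$. By cocompactness we can choose finitely many geodesics $\lambda$ so that every long segment is crossed by a translate of one of them, within distance $1$ of its midpoint and at an angle of at least $\pi/4$. If the segment is very long, its endpoints are far from this translate and on opposite sides of it. By Lemma~\ref{lem-cross} the image of $f$ is bounded, which is absurd.

\vspace{1mm}
{\noindent\textbf{Case (H4).}}
Let $b$ be a boundary line, let $a\in Q$ be a translation along $b$, and let $\xi\in\Xi$. The other boundary lines have projections to $b$ of uniformly bounded length. So for large $n$, each of them is separated from $b$ by an $\langle a\rangle$-translate of the geodesic from $\xi$ to $a^n\xi$. Thus finitely many $Q$-orbits of geodesics $\lambda$ suffice to separate any two boundary lines. By Lemma~\ref{lem-cross} there is $R$ such that, for each $h\in H$, all points of $f(\HH^2)\setminus N(hQ,R)$ lie beyond a single edge at $hq$.

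If the sets $f^{-1}(N(hQ,R))$ contain arbitrarily large balls, then translating and taking a limit on a net in $\HH^2$ shows that $Q$ carries a plane. Otherwise every point of $f(\HH^2)$ is uniformly close to a point beyond that single edge at $hq$. The hypothesis of Lemma~\ref{lem-sink} then holds, since the sides of each edge $e$ form a cut along $X_e$ with uniform constants. In either case a vertex group carries a plane.
\end{proof}

\section{Building planes by doubling}\label{sec-build}

All our planes come from the following criterion.

\begin{proposition}\label{prop-double}
Let $V\leq G$ be relatively quasiconvex and not virtually nilpotent. Let $\cE$ be a conjugation-invariant family of its maximal parabolic subgroups which includes all the one-ended ones. Let $\cD$ be the family of maximal parabolic subgroups of $V$ that belong to $\cF$. Suppose that:
\begin{enumerate}
\item each two-ended member of $\cE$ lies in a one-ended parabolic subgroup of $G$, and does not belong to $\cF$;
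\item $\bdry(V,\cE)$ is connected and has no cut points;
\item $\bdry(V,\cE)\setminus\Lambda D$ is connected for each $D\in\cD$.
\end{enumerate}
Then $G$ carries a plane.
\end{proposition}

Let $\cE_1$ be the family of one-ended members of $\cE$, and let $E_1,\dots,E_k$ represent the conjugacy classes of two-ended members. Define
\[ W=\langle V,t_1,\dots,t_k \mid t_i^2=1,\ [t_i,E_i]=1\rangle. \]
Thus $W$ is obtained by amalgamating $E_i\times\Z/2$ to $V$ along each $E_i$. If $k>0$, it contains the double of $V$ along the $E_i$ with index two. By \cite[Theorem 0.1]{Dah} and deletion of two-ended peripheral subgroups, $W$ is hyperbolic relative to $\cE_1$ and relative to $\cE_1\cup\cD$.

\subsection{The boundary of the double}

\begin{lemma}\label{lem-double-bdry}
The hypotheses of Theorem~\ref{thm-ms} hold for $W$, with $\cP_1=\cE_1$ and $\cP_2=\cD$.
\end{lemma}
\begin{proof}
Put $Z=\bdry(W,\cE_1)$. In the Bass--Serre tree, suppress the vertices of valence two corresponding to the groups $E_i\times\Z/2$. Write $\Lambda_v$ and $\Lambda_e$ for the limit sets of the stabilisers of a vertex $v$ and an edge $e$.

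We use the standard description of $Z$ from \cite[Sections 1--3]{Dah}; see also \cite[Section 6]{HH}. The sets $\Lambda_v$ are copies of the perfect set $\bdry(V,\cE_1)$. Their union is dense, and only finitely many have diameter above any given positive number. For each edge $e$, take the closure of the union of the $\Lambda_v$ on either side of $e$. These two \emph{half-spaces} cover $Z$, and meet exactly in the pair $\Lambda_e$. Finally, collapsing each pair $\Lambda_e$ with $e$ incident to $v$ turns $\Lambda_v$ into $\bdry(V,\cE)$ \cite{Dah,Yan}.

\vspace{1mm}
{\noindent\textbf{Half-spaces are connected.}}
Suppose that a half-space of $e$ is a disjoint union of non-empty closed sets $A$ and $B$. Call a vertex $v$ on that side \emph{split} if $\Lambda_v$ meets both. There is a split vertex, because the sets $\Lambda_v$ of adjacent vertices intersect. There are only finitely many, because $A$ and $B$ are at positive distance.

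Let $v$ be a split vertex farthest from $e$, and let $e'$ be the edge at $v$ that equals or leads towards $e$. For every other edge at $v$, the corresponding pair lies in $A$ or lies in $B$. So the partition of $\Lambda_v\setminus\Lambda_{e'}$, which is non-trivial as $\Lambda_v$ is perfect, descends to a separation of $\bdry(V,\cE)$ minus a point. This contradicts (2).

It follows that $Z$ is connected; when $k=0$ this is part of (2). By Theorem~\ref{thm-bowditch}, $Z$ is locally connected and only parabolic points can be cut points.

\vspace{1mm}
{\noindent\textbf{Obstacles do not separate.}}
Let $F$ be the limit set of a member of $\cE_1\cup\cD$, and let $v$ be the vertex fixed by $V$. Then $F\subset\Lambda_v$, and $F$ misses $\Lambda_e$ for every edge $e$ at $v$. Suppose that $Z\setminus F=A\sqcup B$ with $A$ and $B$ open.

For each $e$ at $v$, the half-space facing away from $v$ is connected and misses $F$, so it lies in $A$ or in $B$. Hence the partition of $\Lambda_v\setminus F$ descends to the complement of the image of $F$ in $\bdry(V,\cE)$. This complement is connected by (2) or (3), so we may assume that $\Lambda_v\setminus F\subset A$. Then all those half-spaces lie in $A$, and $B$ is empty by density. Thus $Z$ has no cut points, and $Z\setminus\Lambda D$ is connected for $D\in\cD$.

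The two-ended group $D$ acts properly and cocompactly on the connected, locally connected space $Z\setminus\Lambda D$. This space therefore has two ends, and $Z$ is its end compactification. So each point of $\Lambda D$ has arbitrarily small neighbourhoods that stay connected when the point is removed. Hence removing $\Lambda D$ disconnects no connected open set.
\end{proof}

\subsection{Mapping the double into the group}
Let $P_i$ be the maximal parabolic subgroup of $G$ with $P_i\cap V=E_i$. Consider products
\begin{equation}\label{eq-product}
w_0p_1w_1\cdots p_mw_m,\qquad w_j\in V,\quad p_j\in P_{i_j}.
\end{equation}
Call such a product \emph{reduced} if each $w_j$ has minimal length in $E_{i_j}w_jE_{i_{j+1}}$, and $w_j\notin E_{i_j}$ whenever $i_j=i_{j+1}$. For $j=0$ and $j=m$ the undefined factor is omitted.

\begin{lemma}\label{lem-long}
There is $L\geq1$ such that every reduced product with all $|p_j|\geq L$ satisfies
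\[ |w_0p_1w_1\cdots p_mw_m|\ \geq\ \sum|w_j|+\tfrac12\sum|p_j|. \]
\end{lemma}
\begin{proof}
All constants in this proof are independent of the product and of $L$. Let $Y_i$ be the peripheral coset stabilised by $P_i$. It is at finite Hausdorff distance from $P_i$.

First let $w\in V$ have minimal length in $E_iw$. We claim that $p=\pi_{Y_i}(w)$ has bounded length. If $|p|$ is large, then by (P2) and relative quasiconvexity $p$ is near $V$. It is also near $P_i$, so it is near some $a\in V\cap P_i=E_i$. By (P2) again,
\[ |w|\geq|p|+d(p,w)-\theta\geq|p|+|a^{-1}w|-C\geq|p|+|w|-C, \]
which proves the claim.

Put $y_0=1$, $x_j=y_{j-1}w_{j-1}$ and $y_j=x_jp_j$. Let $\pi_j$ be the projection to $Y^j=x_jY_{i_j}=y_jY_{i_j}$. Consecutive cosets $Y^j$ are distinct. Otherwise $w_j$ would conjugate $P_{i_{j+1}}$ to $P_{i_j}$, which forces $i_j=i_{j+1}$ and $w_j\in E_{i_j}$. By the claim and (P1), there is $C_1$ such that, whenever they are defined,
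\begin{align*}
&\pi_j(y_{j-1})\text{ and }\pi_j(Y^{j-1})\text{ lie within $C_1$ of }x_j,\\
&\pi_j(x_{j+1})\text{ and }\pi_j(Y^{j+1})\text{ lie within $C_1$ of }y_j.
\end{align*}

We show by induction that $d(\pi_j(1),x_j)\leq C_1+2\theta$ when $L$ is large. This holds for $j=1$. Assume it for $j$, and put $p=\pi_{j+1}(1)$. Then $\pi_j(1)$ is far from $\pi_j(p)$, so by (P2) a geodesic from $1$ to $p$ has a vertex within $\theta$ of $Y^j$. The point $p$ is a closest point of $Y^{j+1}$ to this vertex. By (P1), $p$ is within $2\theta$ of $\pi_{j+1}(Y^j)$, which completes the induction.

Now apply (P2) to $1$, $x_{j+1}$ and $Y^j$. It gives
\[ |x_{j+1}|\geq|x_j|+|p_j|+|w_j|-C_2. \]
Sum these inequalities, with $L\geq2C_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-double}]
Choose $u_i\in E_i$ of infinite order, lying in a torsion-free nilpotent subgroup of finite index in $P_i$. This subgroup is not cyclic, by (1). So it contains $z_i$ with $\langle u_i,z_i\rangle\cong\Z^2$; if $u_i$ is not central, take $z_i$ central.

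The cosets $z_i^n\langle u_i\rangle$ leave every bounded set, and $\langle u_i\rangle$ has finite index in $E_i$. After replacing $z_i$ by a power, we may therefore assume that every element of $E_iz_i^{\pm1}E_i$ has length at least $L$. The set $Z_i$ of $E_i$-conjugates of $z_i^{\pm1}$ is finite.

Fix sets of left coset representatives, containing $1$, for the $E_i$ in $V$. Each $w\in W$ has a unique normal form $a_1t_{i_1}\cdots a_mt_{i_m}v$. Here $v\in V$, each $a_j$ is a representative for $E_{i_j}$, and $a_{j+1}\neq1$ if $i_{j+1}=i_j$. Define $\Phi:W\ra G$ by
\[ \Phi(w)=a_1z_{i_1}\cdots a_mz_{i_m}v. \]
We have
\begin{equation}\label{eq-phi}
\Phi(wv')=\Phi(w)v'\ \text{ for }v'\in V,\qquad \Phi(wt_i)\in\Phi(w)Z_i.
\end{equation}
To check the second statement, write $v=ax$ with $a$ a representative and $x\in E_i$. Then $\Phi(wt_i)=\Phi(w)x^{-1}z_i^{\pm1}x$, with the negative sign exactly when $a=1$ and $i=i_m$. In particular, $\Phi$ is Lipschitz.

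Let $x,y\in W$. Since $t_i$ commutes with $E_i$, we can rewrite the normal form of $x^{-1}y$ as
\[ x^{-1}y=w_0\,(c_1t_{i_1})\,w_1\cdots(c_mt_{i_m})\,w_m, \]
where $c_j\in E_{i_j}$ and the $w_j$ satisfy the conditions for a reduced product. By \eqref{eq-phi}, $\Phi(x)^{-1}\Phi(y)$ is a reduced product \eqref{eq-product} with $p_j\in c_jZ_{i_j}$. Each $|p_j|$ is at least $L$, and differs from $|c_j|$ by a bounded amount. So Lemma~\ref{lem-long} gives a constant $C$ with
\begin{equation}\label{eq-lower}
m+\sum|w_j|+\sum|c_j|\leq C\,d(\Phi(x),\Phi(y)).
\end{equation}

Let $f:\HH^2\ra W$ be given by Lemma~\ref{lem-double-bdry} and Theorem~\ref{thm-ms}. We check that $\Phi\circ f$ is a plane. By \eqref{eq-lower}, a bound on $d(\Phi(x),\Phi(y))$ leaves only finitely many possibilities for $x^{-1}y$. So $\Phi$ is a coarse embedding, which settles the first row of the table.

In the other two rows, the maximal parabolic subgroups of $V$ outside $\cR=\cE_1\cup\cD$ are undistorted. By Lemma~\ref{lem-length} and \eqref{eq-lower}, the distance from $x$ to $y$ in the coned-off graph of $(W,\cR)$ is at most a constant times $d(\Phi(x),\Phi(y))$. As $f$ is a quasi-isometric embedding into that graph, $\Phi\circ f$ is a quasi-isometric embedding into $G$.

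In the third row, (1) gives $k=0$, so $W=V$ and $\Phi$ is the inclusion. Also, $\cR$ contains all the maximal parabolic subgroups of $V$. By Lemma~\ref{lem-length}, $f$ is a quasi-isometric embedding into $(G,\hat d)$. The $r$-neighbourhood of a peripheral coset has $\hat d$-diameter at most $2r+1$, so $f$ is transversal.
\end{proof}

\subsection{When the hierarchy gets stuck}
An \emph{$\cF$-tree} for a relatively quasiconvex subgroup $H$ is a minimal $H$-tree with negligible edge stabilisers, in which every one-ended parabolic subgroup of $H$ is elliptic. It is \emph{trivial} if it is a point.

\begin{proposition}\label{prop-stuck}
Let $H$ be relatively quasiconvex, one-ended and not virtually nilpotent, and suppose that all its $\cF$-trees are trivial. Then one of the following holds.
\begin{enumerate}
\item $G$ carries a plane.
\item $H$ satisfies \textup{(H2)}.
\item $H$ has a hanging splitting in which $Q$ has an interior subgroup belonging to $\cF$, and one-ended parabolic subgroups are elliptic.
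\end{enumerate}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm-bowditch} to $H$ and its one-ended maximal parabolic subgroups, obtaining a tree $T$ and a pair $(V,\cE)$. By Lemma~\ref{lem-qc}, $V$ is relatively quasiconvex.

No $E\in\cE$ belongs to $\cF$. Such an $E$ would be properly contained in both adjacent vertex groups, so collapsing all other orbits of edges would give a non-trivial $\cF$-tree. Thus hypotheses (1) and (2) of Proposition~\ref{prop-double} hold. If its hypothesis (3) holds too, then $G$ carries a plane.

Otherwise $\Lambda D$ disconnects $\bdry(V,\cE)$ for some $D\in\cD$. Refine $T$ at the orbit of the vertex $V$, using the tree of Theorem~\ref{thm-hh}. If $D$ contained the stabiliser of a new edge, then collapsing all other orbits would give an $\cF$-tree in which $V$ is not elliptic. So $D$ is interior in the Fuchsian stabiliser $Q$ of a vertex $q$, and the stabiliser of each edge at $q$ preserves a unique boundary line of $C_Q$.

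If there are no boundary lines, then there are no edges, and $H=Q$ satisfies (H2). Otherwise, equivariantly replace $q$ by a star with one leaf for each boundary line, and reattach each edge at $q$ to the corresponding leaf. Collapsing all edges outside these stars gives the required hanging splitting.
\end{proof}

\section{Finiteness of hierarchies}\label{sec-finite}

In this section we show that one cannot keep splitting one-ended groups over $\cF$ for ever.

\begin{theorem}\label{thm-finite}
Let $\cC$ be a non-empty set of one-ended relatively quasiconvex subgroups of $G$, none of them virtually nilpotent. Suppose that every $\cF$-tree for a member of $\cC$ has a vertex stabiliser in $\cC$. Then some member of $\cC$ has only trivial $\cF$-trees.
\end{theorem}

For a relatively quasiconvex subgroup $H$, let $\Omega(H)$ be the set of maximal parabolic subgroups $P$ of $G$ for which $P\cap H$ is one-ended or in $\cF$. The group $H$ acts on it by conjugation, with finitely many orbits. If $V$ is a vertex stabiliser of an $\cF$-tree for $H$, then
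\begin{equation}\label{eq-omega}
\Omega(V)=\{P\in\Omega(H):P\cap V\text{ is infinite}\}.
\end{equation}
This is because, when $P\cap H$ is one-ended, either it lies in $V$ or $P\cap V$ fixes an edge.

\subsection{Excluding dihedral actions}
For an $H$-set $\Omega$, let $A(H,\Omega)$ be the vector space of $H$-invariant functions $\Delta:\Omega\times\Omega\ra\Q$ with $\Delta(x,y)+\Delta(y,z)=\Delta(x,z)$. If $\Omega\neq\emptyset$, such a function determines a homomorphism $\chi(h)=\Delta(x,hx)$, independent of $x$. If there are finitely many orbits, $\Delta$ is determined by $\chi$ and finitely many of its values. So
\[ \nu(H)=\dim A(H,\Omega(H)) \]
is finite.

\begin{lemma}\label{lem-nu}
Let $H$ be one-ended and relatively quasiconvex, and let $V=H_t$ be a vertex stabiliser of a non-trivial $\cF$-tree $T$. Then $\nu(V)\leq\nu(H)$. The inequality is strict if $P\cap H$ fixes no point of $T\cup\partial T$ for some $P\in\Omega(H)$.
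\end{lemma}
\begin{proof}
Edge stabilisers are infinite, since $H$ is one-ended. Label each edge by the member of $\Omega(H)$ containing its stabiliser. Let $\Omega'$ be the set of $P\in\Omega(H)$ for which $P\cap H$ is elliptic. It contains all the labels, and it contains $\Omega(V)$.

Add the remaining orbits of $\Omega(H)$ to $\Omega'$ one at a time. A function $\Delta$ extends over the orbit of $P$ exactly when $\chi$ vanishes on $P\cap H$, and the extension then has one free parameter. The group $P\cap H$ is two-ended, so the vanishing of $\chi$ is at most one linear condition. It is no condition at all if $P\cap H$ fixes no point of $T\cup\partial T$, for then this group acts dihedrally on a line and $\Hom(P\cap H,\Q)=0$. Thus $\dim A(H,\Omega')\leq\nu(H)$, with strict inequality in that case.

It remains to show that restriction $A(H,\Omega')\ra A(V,\Omega(V))$ is onto. Choose an equivariant map $\rho$ from $\Omega'$ to the vertices of $T$. For a vertex $s$, define $r_s:\Omega'\ra\Omega(H_s)$ as follows. If $\rho(x)=s$, then $r_s(x)=x$. Otherwise $r_s(x)$ is the label of the first edge of $[s,\rho(x)]$.

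Given $\Delta_t\in A(V,\Omega(V))$, translate it to functions $\Delta_s$ for $s\in Ht$, and put
\[ \Delta(x,y)=\sum_{s\in Ht}\Delta_s(r_s(x),r_s(y)). \]
Only vertices of $[\rho(x),\rho(y)]$ contribute, so $\Delta\in A(H,\Omega')$.

If $x\in\Omega(V)$, then the infinite group $x\cap V$ fixes $[t,\rho(x)]$, so every edge of this segment has label $x$. Hence $r_t(x)=x$, and for $s\neq t$ the value $r_s(x)$ is the label of the first edge of $[s,t]$. The latter does not depend on $x$, so $\Delta$ restricts to $\Delta_t$.
\end{proof}

Replace $\cC$ by the set of its members that minimise $\nu$. By Lemma~\ref{lem-nu} the hypothesis of Theorem~\ref{thm-finite} still holds, and we gain the following property.
\begin{enumerate}
\item[($*$)] If $T$ is an $\cF$-tree for $H\in\cC$ and $P\in\Omega(H)$, then $P\cap H$ fixes a point of $T\cup\partial T$.
\end{enumerate}

\subsection{Complexes}
Let $H\in\cC$. An \emph{$H$-complex} is a connected, simply connected simplicial complex $K$ of dimension at most two, with an action of $H$, such that:
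\begin{itemize}
\item there are finitely many orbits of triangles,
\item edge stabilisers are finite,
\item each infinite vertex stabiliser lies in a member of $\Omega(H)$, and
\item each one-ended parabolic subgroup of $H$ fixes a vertex.
\end{itemize}
To obtain one, triangulate a Cayley complex and cone off the Cayley graphs of the cosets of the one-ended peripheral subgroups. The \emph{area} of $K$ is the sum of $1/|H_\sigma|$ over the orbits of triangles $\sigma$. It is an integer multiple of $1/M!$.

A \emph{block} of $K$ is the closure of a component of $K\setminus K^{(0)}$. Let $S(K)$ be the bipartite graph on the vertices and blocks of $K$, with one edge for each component of the link of each vertex. As $K$ is simply connected, $S(K)$ is a tree. The union of the blocks in a subtree is a retract of $K$, and so is simply connected. We call $K$ \emph{tight} if, at each vertex, either the link is connected or none of its components has negligible stabiliser.

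We use two operations on these complexes.

\vspace{1mm}
{\noindent\textbf{Projection.}}
Let $T$ be an $\cF$-tree for $H$. By ($*$) there is an equivariant map $\rho:K^{(0)}\ra T^{(0)}\cup\partial T$. We choose it to send vertices with elliptic stabiliser into $T$. The \emph{centre} of a triangle is the median of the images of its vertices, provided that no two of them are the same end.

Let $t$ be a vertex of $T$ with $H_t\in\cC$. First contract every edge of $K$ whose endpoints are sent into the same component of $(T\cup\partial T)\setminus\{t\}$. Then contract every edge whose endpoints have infinite $H_t$-stabilisers lying in the same maximal parabolic subgroup. Contracting means identifying the endpoints and taking the image simplicial complex. It preserves simple connectivity, because edge loops lift. Call the result $K^t$.

The stabiliser of a vertex created in the first step fixes an edge of $T$. That of a vertex created in the second step normalises the maximal parabolic subgroup in question, and so lies in it. After the second step edge stabilisers are finite. A triangle survives only if its centre is $t$. Using \eqref{eq-omega}, we see that $K^t$ is an $H_t$-complex.

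\vspace{1mm}
{\noindent\textbf{Tightening.}}
Collapse the edges of $S(K)$ whose stabilisers are not negligible. A minimal subtree of the result is an $\cF$-tree, so it has a vertex stabiliser $H'\in\cC$. This vertex corresponds to a subtree $S'\subset S(K)$, which contains a block because $H'$ is not virtually nilpotent. Let $K'$ be the union of the blocks in $S'$.

A one-ended parabolic subgroup of $H'$ fixes a vertex of $K$. It cannot fix an edge leaving $S'$, so this vertex lies in $K'$. Each vertex of $K'$ either belongs to $S'$ or has connected link in $K'$. Thus $K'$ is a tight $H'$-complex.

\subsection{Stable pairs}
Suppose that Theorem~\ref{thm-finite} fails. Alternating the two operations, we obtain groups $H_0\geq H_1\geq\cdots$ in $\cC$, tight $H_n$-complexes $K_n$, and non-trivial $\cF$-trees $T_n$ for $H_n$. The complex $K_{n+1}$ is a tightening of the projection of $K_n$ to a vertex of $T_n$.

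Consider the triangles of $K_n$ that map onto triangles of $K_{n+1}$. An element of $H_n$ taking one of them to another lies in $H_{n+1}$. Hence area does not increase. If it stays the same, then these triangles meet every $H_n$-orbit and map bijectively to the triangles of $K_{n+1}$. After discarding finitely many terms, we may assume that area is constant.

Let $\hat K_n=H_0\times_{H_n}K_n$, a disjoint union of copies of $K_n$. The triangles of all the $\hat K_n$, together with their corners and sides, are now equivariantly identified. Every triangle has a centre at each level. In passing to level $n+1$, triangles with different centres go to different components. Triangles with the same centre that share a side continue to share it.

A \emph{pair} consists of two distinct triangles, each with a chosen side. It is \emph{glued} at level $n$ if these sides are the same edge of $\hat K_n$. The levels at which a pair is glued form an interval, and we call the pair \emph{stable} if this interval is infinite.

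The number of triangles on an edge of $\hat K_n$ is bounded independently of $n$, because edge stabilisers have order at most $M$. So there are finitely many orbits of stable pairs. After discarding finitely many more terms, we may assume that \emph{stable pairs are glued at every level}.

We identify the edges in the link of a vertex with the triangles containing that vertex.

\begin{lemma}\label{lem-stable}
Let $v$ be a vertex of $\hat K_n$. Let $\gamma$ be either an embedded cycle in the link of $v$, or an embedded line in the link which is translated along itself by an element $u$ fixing $v$, with $\langle u\rangle\notin\cF$. Then consecutive edges of $\gamma$ form stable pairs.
\end{lemma}
\begin{proof}
Take a counterexample at any level. Choose a cycle of least length if there is one, and otherwise a line with the least number of edges modulo $\langle u\rangle$. By translating, assume that it lies in $K_n$. Let its vertices be $y_i$, and let $\sigma_i$ be the triangle $vy_iy_{i+1}$.

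We first find a vertex $c$ of $T_n$ which lies on every geodesic $[\rho(v),\rho(y_i)]$ and is the centre of some $\sigma_i$. For a cycle, let $c$ be the last point common to these geodesics. For a line, $u$ lies in a member $P$ of $\Omega(H_n)$ with $P\cap H_n$ one-ended. So $\rho(v)$ is a vertex of $T_n$, and we put $c=\rho(v)$.

If $\sigma_i$ does not have centre $c$, then $\rho(y_i)$ and $\rho(y_{i+1})$ lie beyond the same edge at $c$. If this held for all $i$, all the $\rho(y_i)$ would lie beyond one edge. For a cycle this contradicts the choice of $c$. For a line, $u$ would fix that edge, although $\langle u\rangle$ is not negligible. So $c$ is the centre of some $\sigma_i$.

Projection to $c$ contracts the edges of $\gamma$ whose centres differ from $c$, and keeps the others distinct. The latter form a closed or $u$-periodic path $\gamma'$, without repeated edges, in a link of $\hat K_{n+1}$. Put $\gamma''=\gamma'$ if this path is embedded. Otherwise let $\gamma''$ be an embedded cycle properly contained in it.

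If $\gamma''$ uses all the triangles of $\gamma$, it is a counterexample at level $n+1$ with the same consecutive pairs. This cannot go on for ever, since one of those pairs is not stable. So we may assume that $\gamma''$ uses a proper subset of the triangles of $\gamma$. By minimality its consecutive pairs are stable, so they were already glued at level $n$. Its triangles therefore form a non-empty proper subgraph of $\gamma$ in which each edge is continued at both ends. This is impossible in a cycle or a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
We obtain a contradiction by showing that $H=H_0$ is elliptic in $T_0$. The stable pairs generate an equivalence relation on the triangles of $K=K_0$. The triangles of a class lie in one block and have a common centre in $T_0$.

For a block $B$, let $T_B$ be the simple bipartite graph on the classes in $B$ and the edges of $B$, where a class is adjacent to the sides of its triangles. We claim that $T_B$ is a tree. The incidence graph $I$ of triangles and edges of $B$ is a deformation retract of $B\setminus K^{(0)}$. As $B$ is simply connected and has connected links, $\pi_1(I)$ is normally generated by the loops arising from embedded cycles in links.

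The map $I\ra T_B$ is onto on fundamental groups, because two triangles in a class are joined by a path whose image lies in the star of that class. By Lemma~\ref{lem-stable}, each of the generating loops also maps into such a star. This proves the claim. Note that $H_B$ acts on $T_B$ with finite edge stabilisers.

By tightness, each edge of $S(K)$ with negligible stabiliser ends in a leaf which is a vertex of $K$. Delete these edges and leaves to obtain a tree $S$. Let $J$ be the stabiliser of an edge of $S$ at $B$. It is an infinite parabolic subgroup, and we claim that it is elliptic in $T_B$. This is clear if $J$ is one-ended. Otherwise take $u\in J$ of infinite order, so that $\langle u\rangle\notin\cF$. The group $\langle u\rangle$ acts freely on the corresponding link component. The quotient graph has an embedded cycle that lifts to an embedded line, translated by a power of $u$. By Lemma~\ref{lem-stable} this power fixes a class, so $J$ is elliptic.

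We can therefore refine $S$ by replacing each $B$ with $T_B$, and then collapse the old edges. The resulting $H$-tree has finite edge stabilisers, so the one-ended group $H$ fixes a vertex. Hence each $H_B$ is elliptic in $T_B$. It is then finite or preserves a class, and in either case it is elliptic in $T_0$. The other vertex stabilisers of $S$ lie in one-ended parabolic subgroups of $H$, so they are elliptic in $T_0$ too.

If $S$ is a point we are done. Otherwise, each edge stabiliser of $S$ fixes a unique vertex of $T_0$, since it is not negligible. This vertex is also the unique fixed point of both adjacent vertex stabilisers. As $S$ is connected, it is the same for all edges, and so $H$ fixes it.
\end{proof}

\section{Proof of the characterisation}\label{sec-proof}

It remains to bound the number of splittings over finite groups and of hanging splittings. We use the first $\ell^2$-Betti number $\beta$, in the spirit of Linnell's accessibility theorem \cite{Lin}. It is finite and non-negative for finitely generated groups. If an infinite group $H$ splits as a finite graph of groups with finite or two-ended edge groups, then
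\begin{equation}\label{eq-l2}
\beta(H)=\sum_v\left(\beta(H_v)-\frac1{|H_v|}\right)+\sum_e\frac1{|H_e|},
\end{equation}
where $1/\infty=0$; see \cite{CHK}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $G$ has an $\cF$-hierarchy, it carries no plane by Proposition~\ref{prop-obstruct}.

Suppose that $G$ has no $\cF$-hierarchy. Call a relatively quasiconvex subgroup \emph{bad} if it has none, and let $\beta_0$ be the infimum of $\beta$ over bad subgroups. Put $\epsilon=1/(2\cdot M!)$, and let $\cC$ be the set of bad subgroups with $\beta<\beta_0+\epsilon$. No member of $\cC$ is virtually nilpotent. In each splitting below the vertex groups are relatively quasiconvex by Lemma~\ref{lem-qc}, so one of them is bad by (H3) or (H4).

Each $H\in\cC$ is one-ended. Otherwise, by Stallings' theorem, it has a non-trivial one-edge splitting over a finite group. By \eqref{eq-l2}, a bad vertex group $V$ then satisfies $\beta(V)\leq\beta(H)-1/(2M)<\beta_0$, a contradiction.

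It follows that every $\cF$-tree for $H\in\cC$ has infinite edge stabilisers. By \eqref{eq-l2}, a bad vertex stabiliser $V$ satisfies $\beta(V)\leq\beta(H)$, and so belongs to $\cC$. By Theorem~\ref{thm-finite}, some $H\in\cC$ has only trivial $\cF$-trees.

Apply Proposition~\ref{prop-stuck} to this $H$. Alternative (2) is excluded because $H$ is bad. In alternative (3) the group $Q$ is virtually free, so it is a finite graph of finite groups and is not bad. It is not virtually cyclic, so $\beta(Q)$ is positive, and by \eqref{eq-l2} it is a multiple of $1/M!$. A bad vertex group $V$ would then satisfy $\beta(V)\leq\beta(H)-\beta(Q)<\beta_0$. So alternative (1) holds, and $G$ carries a plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-abelian} and Corollary~\ref{cor-main}(1)]
In both statements $\cF$ is empty, since virtually abelian groups have no distorted subgroups.

Suppose that $G$ has a $\emptyset$-hierarchy. Finite groups are elliptic in every tree, so its splittings assemble into a finite graph of virtually nilpotent groups with finite edge groups. Such a group is residually finite and has finitely many conjugacy classes of finite subgroups, so it is virtually torsion-free. A torsion-free subgroup of finite index is a free product of finitely many virtually nilpotent groups. Mapping it onto a product of suitable finite quotients of the factors, we obtain a subgroup of finite index which is a free product of nilpotent groups. In the setting of Theorem~\ref{thm-abelian} these can be taken abelian.

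Conversely, a subgroup of finite index of this form has a $\emptyset$-hierarchy. It carries no plane by Proposition~\ref{prop-obstruct}, and hence neither does $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}(2)]
We show by induction that a group $H$ with an $\cF$-hierarchy is virtually nilpotent or has $\beta(H)>0$. This is clear for (H1) and (H2), and follows from \eqref{eq-l2} for (H4).

In case (H3) we may assume that the splitting is minimal and non-trivial. If an edge group is finite, then $H$ is two-ended, or it has infinitely many ends and $\beta(H)>0$. Otherwise, if $\beta(H)=0$, then by \eqref{eq-l2} and induction all vertex groups are virtually nilpotent. Each contains an infinite parabolic edge group, so all vertex stabilisers lie in one maximal parabolic subgroup. This subgroup is normalised by $H$, and so contains $H$.
\end{proof}

\end{document}
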